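\documentclass[oneside,english]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random walks and mean ergodic inequalities]{Random walks and quantitative mean ergodic inequalities for groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the square function inequalities of Hong, Liu, Ray and Xu for ball averages of a group of polynomial growth acting on a noncommutative $L_p$-space. The strong type inequality is obtained directly from a random walk on the group, and holds for uniformly bounded representations on any UMD space. Its proof uses no transference, dyadic cubes, endpoint estimates or interpolation. The weak type $(1,1)$ inequality then follows from Cuculescu's construction and a single Cauchy--Schwarz estimate.
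\end{abstract}

\maketitle

\section{Introduction}

The mean ergodic theorem comes with no rate of convergence. Jones, Ostrovskii and Rosenblatt \cite{JOR} found a quantitative substitute: in $L_2$, the increments of the ergodic averages along any increasing sequence are square summable, with a bound independent of the sequence. The $L_p$ theory was developed in \cite{JKRW}, and Hong and Liu \cite{HL} treated groups of polynomial growth. On noncommutative $L_p$-spaces, the maximal inequalities of Junge and Xu \cite{JX} and of Hong, Liao and Wang \cite{HLW} were followed by a square function inequality of Hong, Liu and Xu. Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$. The norms are recalled in Section~\ref{pre}.

\begin{thmA}[\cite{HLX}]
Let $1<p<\infty$, let $T$ be an invertible operator on $L_p(\M)$ with $\sup_{k\in\mathbb Z}\|T^k\|<\infty$, and put $A_n=(2n+1)^{-1}\sum_{|k|\le n}T^k$. Then
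$\|(A_{n_{i+1}}x-A_{n_i}x)_i\|_{L_p(\M;\ell_2^{rc})}\le C\|x\|_p$, with $C$ independent of $x$ and of the increasing sequence $(n_i)$.
\end{thmA}

Now let $G$ be a locally compact group of polynomial growth, with Haar measure $m$ and a symmetric compact generating set $V$. For an action $\alpha$ of $G$, set
\[
A_nx=\frac1{m(V^n)}\int_{V^n}\alpha_gx\,dm(g).
\]
Our purpose is to give a simpler proof of the following theorem of Hong, Liu, Ray and Xu. The strong type inequality was also obtained by Bikram and Saha \cite{BS}.

\begin{thm}[{\cite[Theorem 1.1]{HLRX}}]\label{main}
The following estimates hold with constants independent of $x\in L_p(\M)$ and of the increasing sequence $(n_i)$.
\begin{enumerate}[\rm(i)]
\item If $1<p<\infty$ and $\alpha$ is a strongly continuous, uniformly bounded action of $G$ on $L_p(\M)$, then
\[
\|(A_{n_{i+1}}x-A_{n_i}x)_i\|_{L_p(\M;\ell_2^{rc})}\le C_p\|x\|_p .
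\]
\item If $1\le p<\infty$ and $\alpha$ is a strongly continuous action of $G$ by $\tau$-preserving automorphisms of $\M$, then
\[
\|(A_{n_{i+1}}x-A_{n_i}x)_i\|_{L_{p,\infty}(\M;\ell_2^{rc})}\le c_p\|x\|_p .
\]
\end{enumerate}
\end{thm}

\begin{remark}
As in \cite{HLRX}, $V^n$ means the ball of the word metric, so we take $e\in V$. The average $A_n$ is defined whenever $m(V^n)>0$. Also as in \cite{HLRX}, an estimate for infinite sequences means a uniform estimate for finite ones, so all sequences below are finite.
\end{remark}

The proof in \cite{HLRX} transfers the problem to functions on $G$ and splits the square function into a long and a short part. The long part is compared with a dyadic martingale, which calls for noncommutative martingale inequalities and for boundary estimates on cubes. Each part then needs an $L_2$ estimate, weak type estimates for diagonal and off-diagonal bad functions, and a BMO estimate. Part (i) is reached last, by interpolation.

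We prove (i) first and directly. It turns out to be a statement about Banach spaces. Let $(\eps_i)$ denote independent random signs.

\begin{thm}\label{strong}
Let $\alpha$ be a strongly continuous, uniformly bounded representation of $G$ on a UMD space $X$. Then, for all $x\in X$ and all increasing sequences $(n_i)$,
\[
\E\Big\|\sum_i\eps_i(A_{n_{i+1}}x-A_{n_i}x)\Big\|^2\le C\|x\|^2 .
\]
\end{thm}

Only the case $p=1$ of (ii) requires more. It is transferred from the next estimate, which is the weak type inequality of \cite{HLRX} for word balls. Let $\N=L_\infty(G)\overline\otimes\M$, with trace $\varphi=\int_G\otimes\,\tau$, and let $M_nf(h)=m(V^n)^{-1}\int_{V^n}f(hg)\,dm(g)$.

\begin{thm}\label{weak}
For all $f\in L_1(\N)$, all $\lambda>0$ and all increasing sequences $(n_i)$,
\[
\E\,\varphi\Big(\chi_{(\lambda,\infty)}\Big(\Big|\sum_i\eps_i(M_{n_{i+1}}f-M_{n_i}f)\Big|\Big)\Big)\le C\,\frac{\|f\|_1}{\lambda}.
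\]
\end{thm}

To prove Theorem~\ref{strong}, we move $x$ along a random walk whose steps are uniform on balls of radii $4,4^2,\dots$. This produces a bounded $X$-valued martingale, and a telescoping identity expresses the increments of $A_nx$ through its differences. The terms lying $l$ scales below the radius of the average involve kernels of exponentially small mass. A sampling argument turns this smallness into a summable bound, however densely the $n_i$ are spaced. In Theorem~\ref{weak}, the good function is covered by Theorem~\ref{strong}. One estimate handles the whole bad function, with no distinction between diagonal and off-diagonal terms or between long and short increments.

Several of the ideas are borrowed. The random walk martingale is the one behind Rota's dilation \cite{Ro}; random walks are used for maximal ergodic inequalities in \cite{HLW,CXZ}. The splitting of martingale differences in Lemma~\ref{walk} comes from a known proof of McConnell's decoupling inequality \cite{Mc}, see \cite[Section 3]{HH}. Lemma~\ref{sample} is a variant of Maurey's empirical method \cite{Pi}. The decomposition in Section~\ref{secweak} is a finite form of that of Cadilhac, Conde-Alonso and Parcet \cite{CCP}, which builds on \cite{Cu,Pa}. Estimating bad functions in $L_2$ goes back, for these square functions, to \cite{JKRW} and \cite{HX,HLX}. The closest predecessor of Lemma~\ref{bad} is the estimate of the short off-diagonal term in \cite{HLRX}.

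Apart from textbook facts, we quote three results: the doubling property of $G$, the UMD property of $L_p(\M)$, and the noncommutative Khintchine inequalities. The BMO estimate and the non-doubling theory of \cite{HLRX} are not needed for Theorem~\ref{main}. We do not reprove them, nor the dilation results of that paper.

The paper is organized as follows. Section~\ref{pre} contains the preliminaries. Theorems~\ref{strong} and~\ref{weak} are proved in Sections~\ref{secstrong} and~\ref{secweak}, and Theorem~\ref{main} in Section~\ref{secmain}. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $(G,V)$, on the UMD and type constants of $X$ (or on $p$), and on $\sup_g\|\alpha_g\|$.

\section{Preliminaries and some technical lemmas}\label{pre}

\subsection{Noncommutative $L_p$-spaces and Rademacher averages}

We refer to \cite{PX} for the spaces $L_p(\M)$ and $L_{p,\infty}(\M)$. The latter has the quasi-norm $\|x\|_{p,\infty}=\sup_{\lambda>0}\lambda\,\tau(\chi_{(\lambda,\infty)}(|x|))^{1/p}$. The column norm of a sequence $(x_i)$ is $\|(\sum_ix_i^*x_i)^{1/2}\|_p$, and its row norm is the column norm of $(x_i^*)$. The space $L_p(\M;\ell_2^{rc})$ is the sum of the row and column spaces if $p<2$, and their intersection if $p\ge2$. Replacing $\|\cdot\|_p$ by $\|\cdot\|_{p,\infty}$ defines $L_{p,\infty}(\M;\ell_2^{rc})$.

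For a finite family in a Banach space $X$, with any index set, put
\[
\|(z_i)_i\|_{\Rad}=\Big(\E\Big\|\sum_i\eps_iz_i\Big\|^2\Big)^{1/2}.
\]
The noncommutative Khintchine inequalities, combined with Kahane's inequality, take the following form. Here $\Omega$ is the probability space carrying the signs.

\begin{prop}[{\cite{LPP}, \cite[Corollary 3.2]{Ca}}]\label{khin}
For $1<p<\infty$, the norm of $L_p(\M;\ell_2^{rc})$ is equivalent to the norm $\|\cdot\|_{\Rad}$ of $X=L_p(\M)$. Moreover,
\[
\|(x_i)\|_{L_{1,\infty}(\M;\ell_2^{rc})}\lesssim\Big\|\sum_i\eps_ix_i\Big\|_{L_{1,\infty}(L_\infty(\Omega)\overline\otimes\M)} .
\]
\end{prop}

A Banach space $X$ is UMD if $\E\|\sum_t\pm d_t\|^2\le C\,\E\|\sum_td_t\|^2$ for all $X$-valued martingale difference sequences $(d_t)$ and all choices of signs. Every UMD space has some type $q\in(1,2]$, that is, $\|(z_a)_a\|_{\Rad}\le C(\sum_a\|z_a\|^q)^{1/q}$; see \cite{HNVW}. For $1<p<\infty$, the space $L_p(\M)$ is UMD and has type $\min(p,2)$; see \cite{PX}. Replacing $\eps_{a,t}$ by $\eps'_a\eps_{a,t}$ and using Minkowski's inequality gives the block form of the type inequality,
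\begin{equation}\label{type}
\|(z_{a,t})_{a,t}\|_{\Rad}\lesssim\Big(\sum_a\|(z_{a,t})_t\|_{\Rad}^q\Big)^{1/q}.
\end{equation}
We also use the contraction principle: $\|(c_iz_i)_i\|_{\Rad}\le\|(z_i)_i\|_{\Rad}$ if all $c_i\in[-1,1]$.

\subsection{Balls and kernels}

Let $n_*$ be the least positive integer with $m(V^{n_*})>0$. We normalize the word length by $|g|=n_*^{-1}\min\{n\ge0:g\in V^n\}$, use the distance $|g^{-1}h|$, and write $dg$ for $dm(g)$. Put
\[
B_r=\{g:|g|\le r\},\qquad v(r)=m(B_r),\qquad \beta_r=\chi_{B_r}/v(r)\quad(r\ge1).
\]
For some $d\ge0$, the ratio $m(V^n)/n^d$ has a finite positive limit \cite{Br}. Hence
\begin{equation}\label{doubling}
v(2r)\lesssim v(r),\qquad r\ge1.
\end{equation}
The group is unimodular, because $m(B_1g^n)\le v(1+n|g|)$ cannot grow exponentially in $n$. The next lemma is the annular decay estimate of Colding--Minicozzi \cite{CM} and Tessera \cite{Te}. We include its short proof.

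\begin{lem}\label{annulus}
There is $\delta>0$ such that $m(B_r\setminus B_{r-s})\lesssim(s/r)^\delta v(r)$ for all $r,s\ge1$.
\end{lem}

\begin{proof}
Put $S_s=B_r\setminus B_{r-s}$. We may assume that $4s\le r$. A shortest word for $g\in S_s$ has a prefix $g'$ with $r-3s<|g'|\le r-2s$, and then $g'B_s\subseteq gB_{4s}\cap(S_{4s}\setminus S_s)$. Apply Fubini's theorem to the pairs $(g,h)\in S_s\times(S_{4s}\setminus S_s)$ with $|g^{-1}h|\le4s$. This gives
\[
m(S_s)\,v(s)\le\big(m(S_{4s})-m(S_s)\big)\,v(4s).
\]
By \eqref{doubling}, $m(S_s)\le4^{-\delta}m(S_{4s})$ for some $\delta>0$. Iterate $\lfloor\log_4(r/s)\rfloor$ times.
\end{proof}

For $\psi\in L_1(G)$ write $\alpha(\psi)=\int\psi(g)\alpha_g\,dg$. From now on fix $(n_i)$ and put $r_i=n_i/n_*\ge1$, so that $A_{n_i}=\alpha(\beta_{r_i})$. Define $k(i)\ge0$ by $4^{k(i)}\le r_i<4^{k(i)+1}$. Then
\begin{equation}\label{phi}
\beta_{r_{i+1}}-\beta_{r_i}=\sum_{k\ge0}\phi_{i,k},\qquad\text{where}\quad
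\phi_{i,k}=\mathbf 1_{k(i+1)=k}\,\beta_{r_{i+1}}-\mathbf 1_{k(i)=k}\,\beta_{r_i}.
\end{equation}
For each $i$, at most two of the $\phi_{i,k}$ are nonzero.

\begin{lem}\label{kernel}
Let $k\ge0$.
\begin{enumerate}[\rm(i)]
\item We have $\sum_i|\phi_{i,k}|\le2\chi_{B_{4^{k+1}}}/v(4^k)$. In particular, $\sum_i\|\phi_{i,k}\|_1\lesssim1$.
\item For every $i$ and $0\le j\le k$ there is a function $\sigma\ge0$ with $\|\sigma\|_1\lesssim4^{-\delta(k-j)}$ such that
\[
|\phi_{i,k}(ugw)-\phi_{i,k}(g)|\le\sigma(g)\qquad\text{whenever }|u|+|w|\le4^{j+2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $g$, the function $r\mapsto\chi_{[4^k,4^{k+1})}(r)\beta_r(g)$ starts at zero, jumps at most once to a value not exceeding $1/v(4^k)$, and then decreases to zero. It vanishes identically if $g\notin B_{4^{k+1}}$. Its total variation dominates $\sum_i|\phi_{i,k}(g)|$, which proves (i).

For (ii), let $s=4^{j+2}$ and $4^k\le r<4^{k+1}$. If $|u|+|w|\le s$, then
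\[
|\beta_r(ugw)-\beta_r(g)|\le\chi_{B_{r+s}\setminus B_{r-s}}(g)/v(r).
\]
Since $s\le16r$, Lemma~\ref{annulus} and \eqref{doubling} show that the right side has integral $\lesssim4^{-\delta(k-j)}$. Add these majorants over the at most two radii occurring in $\phi_{i,k}$.
\end{proof}

\subsection{Nested partitions}

The following elementary part of Christ's construction \cite{Ch} is used only in Section~\ref{secweak}. No information on boundaries is needed.

\begin{lem}\label{cubes}
There are countable Borel partitions $\Q_k$ of $G$, $k\ge0$, such that $\Q_k$ refines $\Q_{k+1}$ and each $Q\in\Q_k$ satisfies $z_QB_{4^k}\subseteq Q\subseteq z_QB_{8\cdot4^k}$ for some $z_Q\in G$.
\end{lem}

\begin{proof}
Let $Z_k$ be a maximal set with mutual distances greater than $6\cdot4^k$. It meets every ball in a finite set, because the sets $zB_1$, $z\in Z_k$, are disjoint. Let $\pi_k:G\to Z_k$ be the nearest point map, with ties broken by an enumeration of $Z_k$. Let $\Q_k$ consist of the fibres of $\pi_k\circ\dots\circ\pi_0$. This composition moves points by at most $6(1+\dots+4^k)<8\cdot4^k$, which gives the second inclusion. If $z\in Z_k$ and $g\in zB_{4^k}$, then $\pi_{k-1}\circ\dots\circ\pi_0(g)$ is within $3\cdot4^k$ of $z$, so $\pi_k$ sends it to $z$. This gives the first inclusion.
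\end{proof}

\section{Proof of Theorem \ref{strong}: Strong type estimates}\label{secstrong}

Fix $x\in X$. For $j\ge1$ let $\mu_j=\beta_{4^j}$, and set
\[
P_j=\alpha(\mu_j)\cdots\alpha(\mu_1),\qquad P'_j=\alpha(\mu_1)\cdots\alpha(\mu_j),\qquad P_0=P_0'=I.
\]
For $j\ge0$ and $\psi\in L_1(G)$ define the vectors
\[
y_j=P_j'P_jx,\qquad D_j(\psi)=P_j'\int_G\psi(h)(\alpha_h-I)P_jx\,dh .
\]

\subsection{The random walk}

\begin{lem}\label{walk}
Let $0\le j_0<j_1<\dots<j_N$ be integers. There are random elements $h_t\in G$ and bounded random vectors $Y_t\in X$, $1\le t\le N$, with the following properties:
\begin{enumerate}[\rm(i)]
\item $\E\|\sum_t\pm Y_t\|^2\lesssim\|x\|^2$ for every choice of signs;
\item $h_t$ has a density $\rho_t$ with $\rho_t\gtrsim\beta_{4^{j_t-1}}$;
\item $\E[\xi(h_t)Y_t]=D_{j_{t-1}}(\xi\rho_t)$ for every bounded Borel function $\xi$;
\item $\E Y_t=y_{j_t}-y_{j_{t-1}}$.
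\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu_0=\mu_{j_0}*\dots*\mu_1$, understood as the point mass at $e$ if $j_0=0$. For $t\ge1$ let $\nu_t=\mu_{j_t}*\dots*\mu_{j_{t-1}+1}$. Take independent random elements $g_t,g_t'$, $0\le t\le N$, where $g_t$ and $g_t'$ have law $\nu_t$. Put $x_t=P_{j_t}x$ and $u_t=g_N\cdots g_{t+1}$, with $u_N=e$. For $1\le t\le N$ define
\[
d_t=\alpha_{u_t}(\alpha_{g_t}x_{t-1}-x_t),\qquad d_t'=\alpha_{u_t}(\alpha_{g_t'}x_{t-1}-x_t).
\]
Since $u_tg_t=u_{t-1}$, the sum $\sum_td_t$ telescopes to $\alpha_{u_0}x_0-x_N$. Its norm is $\lesssim\|x\|$, because both terms are averages over the orbit of $x$.

The sequence
\[
d_N'+d_N,\quad d_N'-d_N,\quad\dots,\quad d_1'+d_1,\quad d_1'-d_1
\]
is a martingale difference sequence for its natural filtration. Indeed, $d_t'+d_t$ has mean zero given $(g_s,g_s')_{s>t}$, since $\alpha(\nu_t)x_{t-1}=x_t$. Moreover, exchanging $g_t$ and $g_t'$ preserves the joint law, changes the sign of $d_t'-d_t$, and fixes all the preceding terms. The alternating sum of this sequence is $2\sum_td_t$. Hence the UMD property gives
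\begin{equation}\label{umd}
\E\Big\|\sum_t\pm(d_t'-d_t)\Big\|^2\lesssim\|x\|^2 .
\end{equation}

Now set $h_t=g_t^{-1}g_t'$ and
\[
Y_t=\alpha_{g_N\cdots g_0}^{-1}(d_t'-d_t)=\alpha_{g_{t-1}\cdots g_0}^{-1}(\alpha_{h_t}-I)x_{t-1}.
\]
The operator $\alpha_{g_N\cdots g_0}^{-1}$ is uniformly bounded and does not depend on $t$, so \eqref{umd} implies (i). The operator $\alpha_{g_{t-1}\cdots g_0}^{-1}$ is independent of $h_t$. Its mean is $P'_{j_{t-1}}$, because every $\mu_j$ is symmetric. This proves (iii). It also proves (iv), since $P'_{j_{t-1}}(\E\alpha_{h_t})P_{j_{t-1}}=P'_{j_t}P_{j_t}$.

For (ii), let $r=4^{j_t}$. Then $\nu_t$ is the convolution of $\beta_r$ with a probability measure supported in $B_{r/3}$, so $\nu_t=1/v(r)$ on $B_{r/2}$. For $h\in B_{r/4}$ we obtain
\[
\rho_t(h)=\int_G\nu_t(g)\nu_t(gh)\,dg\ge\frac{v(r/4)}{v(r)^2}\gtrsim\frac1{v(r/4)}.\qedhere
\]
\end{proof}

\subsection{A sampling lemma}

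In a Hilbert space, the next lemma is just the Cauchy--Schwarz inequality. Recall that $X$ has type $q>1$.

\begin{lem}\label{sample}
Let $Y_1,\dots,Y_N$ be bounded random vectors in $X$, and let $0<\theta\le1$. Let $\xi_{i,t}$ be finitely many real random variables on the same probability space, such that $\sum_i|\xi_{i,t}|\le1$ for every $t$ and $\E|\xi_{i,t}|\le\theta$ for all $i,t$. Then
\[
\big\|\big(\E[\xi_{i,t}Y_t]\big)_{i,t}\big\|_{\Rad}\lesssim\theta^{1-1/q}\big(\E\|(Y_t)_t\|_{\Rad}^2\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Enlarge the probability space by random labels $\iota_t$. Given the original outcome, $\iota_t$ equals $i$ with probability $|\xi_{i,t}|$, and takes a dummy value with the remaining probability. Take $n=\lceil1/(2\theta)\rceil$ independent copies of the whole system, indexed by a superscript $a$.

Let $E_{i,t}^a$ be the event that $\iota_t^a=i$ and $\iota_t^b\ne i$ for all $b\ne a$. Put
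\[
\eta_{i,t}^a=\frac{\operatorname{sgn}(\xi_{i,t}^a)\,\chi_{E_{i,t}^a}}{(1-\E|\xi_{i,t}|)^{n-1}} .
\]
The denominator is at least $1-(n-1)\theta\ge1/2$. By independence of the copies, $\E[\eta_{i,t}^aY_t^a]=\E[\xi_{i,t}Y_t]$ for every $a$.

For each outcome and each $t$, the matrix $(\eta_{i,t}^a)_{i,a}$ has entries in $[-2,2]$, with at most one nonzero entry in each row and each column. Convexity, the contraction principle and \eqref{type} therefore give
\begin{align*}
\big\|\big(\E[\xi_{i,t}Y_t]\big)_{i,t}\big\|_{\Rad}
&\le\frac1n\,\E\Big\|\Big(\sum_a\eta_{i,t}^aY_t^a\Big)_{i,t}\Big\|_{\Rad}
\le\frac2n\,\E\big\|(Y_t^a)_{a,t}\big\|_{\Rad}\\
&\lesssim n^{1/q-1}\big(\E\|(Y_t)_t\|_{\Rad}^q\big)^{1/q}.
\end{align*}
Since $n\ge1/(2\theta)$ and $q\le2$, the lemma follows.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem \ref{strong}]
Put
\[
\psi_{i,k}^0=\phi_{i,k},\qquad
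\psi_{i,k}^l=\phi_{i,k}-\mu_{k-l+1}*\phi_{i,k}*\mu_{k-l+1}\quad(1\le l\le k).
\]
By Lemma~\ref{kernel}(i), the function $\sum_i|\psi_{i,k}^l|$ is supported in $B_{4^{k+2}}$ and is bounded by $4/v(4^k)$. Using also Lemma~\ref{kernel}(ii) with $j=k-l$, we get
\begin{equation}\label{psi}
\sum_i|\psi_{i,k}^l|\lesssim\beta_{4^{k+2}},\qquad\|\psi_{i,k}^l\|_1\lesssim4^{-\delta l}\qquad(0\le l\le k).
\end{equation}

For $l\ge1$ the kernel $\psi_{i,k}^l$ has integral zero. Thus, with $j=k-l$,
\[
D_j(\psi_{i,k}^l)=P_j'\alpha(\phi_{i,k})P_jx-P_{j+1}'\alpha(\phi_{i,k})P_{j+1}x .
\]
For $l=0$ we have $D_k(\psi_{i,k}^0)=P_k'\alpha(\phi_{i,k})P_kx-(\int\phi_{i,k})\,y_k$. Sum over $l$ and then over $k$. By \eqref{phi}, this gives
\begin{equation}\label{telescope}
A_{n_{i+1}}x-A_{n_i}x=y_{k(i+1)}-y_{k(i)}+\sum_{l\ge0}\sum_{k\ge l}D_{k-l}(\psi_{i,k}^l).
\end{equation}

Apply Lemma~\ref{walk}(i) and (iv), taking for $(j_t)$ the distinct values of $k(i)$. We obtain
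\begin{equation}\label{first}
\|(y_{k(i+1)}-y_{k(i)})_i\|_{\Rad}=\|(\E Y_t)_t\|_{\Rad}\lesssim\|x\|.
\end{equation}

Next fix $l\ge0$ and $b\in\{0,\dots,l+2\}$. Apply Lemma~\ref{walk} with $j_t=b+t(l+3)$ and $N$ large, and write $k_t=j_{t-1}+l=j_t-3$. Then $\rho_t\gtrsim\beta_{4^{k_t+2}}$. By \eqref{psi}, there is a constant $c>0$, independent of $l$ and $b$, such that the variables
\[
\xi_{i,t}=c\,\psi_{i,k_t}^l(h_t)/\rho_t(h_t)
\]
satisfy $\sum_i|\xi_{i,t}|\le1$ and $\E|\xi_{i,t}|=c\|\psi_{i,k_t}^l\|_1\le4^{-\delta l}$. Lemma~\ref{walk}(iii) gives $\E[\xi_{i,t}Y_t]=cD_{k_t-l}(\psi_{i,k_t}^l)$. Hence, by Lemmas~\ref{sample} and~\ref{walk}(i),
\[
\big\|\big(D_{k_t-l}(\psi_{i,k_t}^l)\big)_{i,t}\big\|_{\Rad}\lesssim4^{-\delta l(1-1/q)}\|x\|.
\]
As $b$ and $t$ vary, $k_t$ runs once through the integers $k\ge l$. For each $i$, at most two values of $k$ contribute to \eqref{telescope}. So the triangle inequality and the contraction principle yield
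\[
\Big\|\Big(\sum_{k\ge l}D_{k-l}(\psi_{i,k}^l)\Big)_i\Big\|_{\Rad}
\le2\big\|\big(D_{k-l}(\psi_{i,k}^l)\big)_{i,k}\big\|_{\Rad}
\lesssim(l+3)\,4^{-\delta l(1-1/q)}\|x\|.
\]
This is summable in $l$. Together with \eqref{telescope} and \eqref{first}, it proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{weak}: Weak type $(1,1)$ estimates}\label{secweak}

Let $R_gf(h)=f(hg)$, so that $R(\phi)f(h)=\int\phi(h^{-1}g)f(g)\,dg$. Put
\[
T_i=M_{n_{i+1}}-M_{n_i}=\sum_kR(\phi_{i,k}).
\]
Since $R$ is a strongly continuous unitary representation on $L_2(\N)$, Theorem~\ref{strong} gives
\begin{equation}\label{L2}
\sum_i\|T_i\gamma\|_2^2\lesssim\|\gamma\|_2^2,\qquad\gamma\in L_2(\N).
\end{equation}
There are finitely many $T_i$, and each is bounded on $L_1(\N)$. By splitting into four positive parts and by density, we may assume that $f$ is a positive integrable simple function with values in $\M\cap L_1(\M)$. Fix $\lambda>0$ and an integer $K$ larger than every $k(i)$.

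\subsection{Noncommutative Calder\'on--Zygmund decomposition}

Let $\sE_j$ be the operator that averages over the sets of $\Q_j$, and write $f_j=\sE_jf$. Lemma~\ref{cubes} and \eqref{doubling} give $f_j\le Cf_{j+1}$. Following Cuculescu \cite{Cu}, start from $q_{K+1}=1$ and define
\[
p_j=\chi_{(\lambda,\infty)}(q_{j+1}f_jq_{j+1}),\qquad q_j=q_{j+1}-p_j\qquad(j=K,\dots,1).
\]
Finish by setting $p_0=q_1$ and $q_0=0$. The projections $p_0,\dots,p_K$ are orthogonal and sum to $1$, so
\begin{equation}\label{mass}
\sum_{j=0}^K\varphi(p_jf)=\|f\|_1 .
\end{equation}
Both $p_j$ and $q_j$ are constant on each $Q\in\Q_j$, and $p_jf_jq_j=0$. For $1\le j\le K$ we have $q_jf_jq_j\le\lambda$ and $\lambda\varphi(p_j)\le\varphi(p_jf_j)=\varphi(p_jf)$. In particular,
\begin{equation}\label{height}
q_{j+1}f_jq_{j+1}\le Cq_{j+1}f_{j+1}q_{j+1}\le C\lambda\qquad(0\le j<K).
\end{equation}

With $c_j=q_j+\frac12p_j$, put
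\[
a_j=q_{j+1}fq_{j+1}-q_jfq_j=p_jfc_j+c_jfp_j,\qquad b_j=a_j-\sE_ja_j .
\]
Since $\sE_ja_j=p_jf_jp_j$, we obtain
\[
f=\gamma+\sum_{j<K}b_j+a_K,\qquad\text{where}\quad\gamma=\sum_{j<K}p_jf_jp_j .
\]
By \eqref{height}, $0\le\gamma\le C\lambda$. By \eqref{mass}, $\|\gamma\|_1\le\|f\|_1$. Thus \eqref{L2} gives
\begin{equation}\label{good}
\sum_i\|T_i\gamma\|_2^2\lesssim\lambda\|f\|_1 .
\end{equation}

Let $p_{j,Q}$ be the value of $p_j$ on $Q\in\Q_j$, and define the projection
\[
\zeta=1-\bigvee_{j=1}^K\ \bigvee_{Q\in\Q_j}p_{j,Q}\,\chi_{z_QB_{9\cdot4^j}} .
\]
By Lemma~\ref{cubes}, \eqref{doubling} and \eqref{mass},
\begin{equation}\label{zeta}
\varphi(1-\zeta)\lesssim\sum_{j=1}^K\varphi(p_j)\le\|f\|_1/\lambda .
\end{equation}
Moreover, $\zeta(h)p_j(hg)=0$ whenever $j\ge1$ and $|g|\le4^j$. Every term of $a_j$ and of $b_j$ has $p_j$ as a left or right factor. The kernel $\phi_{i,k}$ is supported in $B_{4^{k+1}}$ and vanishes for $k\ge K$. So compression by $\zeta$ annihilates $R(\phi_{i,k})a_K$, and also $R(\phi_{i,k})b_j$ for $j>k$. This leaves
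\begin{equation}\label{compress}
\zeta(T_if)\zeta=\zeta\Big(T_i\gamma+\sum_{k<K}\sum_{j\le k}R(\phi_{i,k})b_j\Big)\zeta .
\end{equation}

\subsection{Estimate for the bad function}

\begin{lem}\label{bad}
For $0\le j\le k<K$,
\[
\sum_i\|R(\phi_{i,k})b_j\|_2^2\lesssim4^{-\delta(k-j)}\lambda\,\varphi(p_jf).
\]
\end{lem}

\begin{proof}
Fix $i$. For $h\in G$ let $\kappa_h=(I-\sE_j)\big[\phi_{i,k}(h^{-1}\,\cdot\,)\big]$, a real function on $G$. Moving $I-\sE_j$ from $a_j$ to the kernel gives
\[
R(\phi_{i,k})b_j(h)=\int_G\kappa_ha_j=z_h+z_h^*,\qquad\text{where}\quad z_h=\int_G\kappa_h\,p_jfc_j .
\]
For $z=\int u^*w$, the operator Cauchy--Schwarz inequality states that $zz^*\le\|\int w^*w\|_\infty\int u^*u$. Apply it with $u=\operatorname{sgn}(\kappa_h)|\kappa_h|^{1/2}f^{1/2}p_j$ and $w=|\kappa_h|^{1/2}f^{1/2}c_j$, and take the trace:
\begin{equation}\label{CS}
\|z_h\|_2^2\le\Big\|\int_G|\kappa_h|\,c_jfc_j\Big\|_\infty\int_G|\kappa_h|\,\tau(p_jf).
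\end{equation}

For the first factor, take $\sigma$ from Lemma~\ref{kernel}(ii). Each $Q\in\Q_j$ has diameter at most $4^{j+2}$. Hence $|\kappa_h(g)|\le2\sigma(h^{-1}g')$ for all $g,g'\in Q$. Also $c_jf_jc_j\le C\lambda$ by \eqref{height}, since $c_j=c_jq_{j+1}$ is a contraction. As $c_j$ is constant on each $Q$, it follows that
\[
\int_G|\kappa_h|\,c_jfc_j\le C\lambda\sum_{Q\in\Q_j}m(Q)\sup_Q|\kappa_h|\le2C\lambda\|\sigma\|_1\lesssim4^{-\delta(k-j)}\lambda .
\]

For the second factor, note that $\int_G|\kappa_h(g)|\,dh\le2\|\phi_{i,k}\|_1$ for every $g$. Integrating \eqref{CS} in $h$ therefore gives
\[
\|R(\phi_{i,k})b_j\|_2^2\lesssim4^{-\delta(k-j)}\lambda\,\|\phi_{i,k}\|_1\,\varphi(p_jf).
\]
Sum over $i$ using Lemma~\ref{kernel}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
For each $i$, at most two values of $k$ contribute to \eqref{compress}. By \eqref{good}, Minkowski's inequality and Lemma~\ref{bad},
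\[
\sum_i\|\zeta(T_if)\zeta\|_2^2\lesssim\lambda\|f\|_1+\lambda\sum_{k<K}\Big(\sum_{j\le k}2^{-\delta(k-j)}\varphi(p_jf)^{1/2}\Big)^2\lesssim\lambda\|f\|_1 .
\]
The last step uses Young's inequality and \eqref{mass}.

Let $F=\sum_i\eps_iT_if$, and write $F=\zeta F\zeta+(1-\zeta)F+\zeta F(1-\zeta)$. Each of the last two terms has support of trace at most $\varphi(1-\zeta)$. Subadditivity of distribution functions, Chebyshev's inequality and orthogonality of the signs give
\[
\E\,\varphi\big(\chi_{(\lambda,\infty)}(|F|)\big)\le2\varphi(1-\zeta)+\lambda^{-2}\sum_i\|\zeta(T_if)\zeta\|_2^2 .
\]
By \eqref{zeta} and the preceding estimate, the right side is $\lesssim\|f\|_1/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem~\ref{strong} for $X=L_p(\M)$, combined with Proposition~\ref{khin}.

In (ii), $\alpha$ extends to a strongly continuous isometric action on $L_p(\M)$ for every $1\le p<\infty$. Since $\|\cdot\|_{p,\infty}\le\|\cdot\|_p$, the case $p>1$ follows from (i).

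For $p=1$ we use Calder\'on's transference argument in the Rademacher form noted in \cite{HLRX}. Let $x\in L_1(\M)$ and $r=\max_ir_i$. Set
\[
f(g)=\chi_{B_{2r}}(g)\,\alpha_gx,\qquad F=\sum_i\eps_iT_if,\qquad S=\sum_i\eps_i(A_{n_{i+1}}x-A_{n_i}x).
\]
For $h\in B_r$ we have $F(h)=\alpha_hS$. A $\tau$-preserving automorphism preserves distribution functions. Hence Theorem~\ref{weak} gives, for every $\lambda>0$,
\[
v(r)\,\E\,\tau\big(\chi_{(\lambda,\infty)}(|S|)\big)\le\E\,\varphi\big(\chi_{(\lambda,\infty)}(|F|)\big)\lesssim v(2r)\,\frac{\|x\|_1}{\lambda}.
\]
By \eqref{doubling}, $\|S\|_{L_{1,\infty}(L_\infty(\Omega)\overline\otimes\M)}\lesssim\|x\|_1$. Proposition~\ref{khin} completes the proof.
\end{proof}

\begin{remark}
The word metric entered only through \eqref{doubling} and Lemma~\ref{annulus}, and the radii $r_i\ge1$ may be arbitrary real numbers. The proof therefore applies to any left invariant metric with compact balls for which $v(1)>0$ and these two estimates hold. For homogeneous metrics on $\mathbb R^d$ or on the Heisenberg group, rescaling the metric gives the result for all positive radii.
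\end{remark}

\end{document}
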